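\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title[Boundedness of global radial solutions]{Boundedness of global radial solutions for heat equations with an arbitrary supercritical nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative radial solutions of $u_t-\Delta u=f(u)$ in a ball of $\R^n$ with zero boundary values, where $f$ is any $C^1$ function with $f(0)\ge0$ that is supercritical at infinity in the sense of Pohozaev. No convexity, monotonicity or asymptotic scale invariance is assumed. We prove that all global solutions are bounded when $3\le n\le 9$, and we give sharp growth conditions under which the same is true when $n\ge10$. For convex $f$ and $n\le9$, we also show that a limit of radially nonincreasing global solutions has only finitely many singular times.
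\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behaviour of the solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t-\Delta u=f(u)&\text{in } B\times(0,T),\\
u=0&\text{on }\partial B\times(0,T),\\
u(\cdot,0)=u_0&\text{in }B,
\end{array}
\right.
\end{equation}
where $B=B_1$ is the unit ball of $\R^n$, $n\ge3$, and $u_0$ is bounded, radial and nonnegative. Other radii are included by scaling. Throughout, $f\in C^1([0,\infty))$ satisfies $f(0)\ge0$ and is supercritical: there are $\theta>\frac{2n}{n-2}$ and $s_0>0$ such that
\begin{equation}\label{H}
s f(s)\ge\theta F(s)>0\quad\text{for } s\ge s_0,\qquad\text{where } F(s)=\int_0^s f .
\end{equation}

\begin{definition}
A solution of \eqref{P} is global if it is classical for all $t>0$ and bounded on bounded time intervals. For $K>0$, we denote by $\G_K$ the set of global solutions whose initial value is radial and satisfies $0\le u_0\le K$.
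\end{definition}

A global solution may still become unbounded as $t\to\infty$. Deciding when this is impossible is a classical problem. In the supercritical range it has been solved, as far as we know, only for nonlinearities with an exact or asymptotic scale invariance. Our main result solves it, in the radial class, for general $f$. For $n\ge 11$, let $p_{JL}=1+4/(n-4-2\sqrt{n-1})$ be the Joseph--Lundgren exponent.

\begin{theorem}\label{main}
Assume \eqref{H} and one of the following:

\hspace{0.5cm}(a) $3\le n\le 9$;

\hspace{0.5cm}(b) $n=10$ and $\log f(s)=o(s)$ as $s\to\infty$;

\hspace{0.5cm}(c) $n\ge11$ and $f(s)=o(s^{p_{JL}})$ as $s\to\infty$.

\noindent Then every global radial solution of \eqref{P} is bounded. More precisely, for each $K$ there is $C=C(n,f,K)$ such that, for all $u\in\G_K$, the set
$$\{t>0:\ \|u(\cdot,t)\|_{L^\infty(B)}>C\}$$
is covered by at most $C$ intervals of length one.
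\end{theorem}

\begin{remark}
In case (a), $f$ may grow arbitrarily fast and $f'$ may oscillate arbitrarily. For example, $f(s)=e^s(2+\sin s^2)$ is allowed.
\end{remark}

\begin{remark}
The hypotheses are sharp. Take $f(s)=2(n-2)e^s$ with $n\ge10$, or $f(s)=\frac2{p-1}(n-2-\frac2{p-1})(1+s)^p$ with $n\ge11$ and $p\ge p_{JL}$. The stationary problem then has an unbounded weak solution and no bounded one \cite{JL,BV}. Hence the solution with $u_0=0$ is global \cite{BCMR} and unbounded. For $f(s)=s^{(n+2)/(n-2)}$, which satisfies \eqref{H} with $\theta=\frac{2n}{n-2}$, unbounded global radial solutions exist in all dimensions \cite{GV}.
\end{remark}

The exceptional times cannot be removed from Theorem \ref{main}, because a limit of global solutions may blow up in finite time. Our second result describes such limits.

\begin{definition}
A limit solution is a pointwise limit $u$, in $(\overline B\setminus\{0\})\times(0,\infty)$, of a sequence $u_k\in\G_K$, for some $K$. A time $t>0$ is regular if $u$ is bounded in $B\times(t-\delta,t+\delta)$ for some $\delta>0$, and singular otherwise.
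\end{definition}

\begin{theorem}\label{finite}
Let $3\le n\le9$, and let $f\in C^2$ be convex and satisfy \eqref{H}. A limit solution for which the $u_k$ are radially nonincreasing has finitely many singular times, and is a classical solution at all other times.
\end{theorem}

These results apply to the threshold solutions of Ni, Sacks and Tavantzis \cite{NST}. Fix a bounded radial $\varphi\ge0$, $\varphi\not\equiv0$, and let $u_\mu$ solve \eqref{P} with $u_0=\mu\varphi$. Let $\mu^*$ be the supremum of the $\mu$ for which $u_\mu$ is global and tends to $0$, and set $u^*=\lim_{\mu\nearrow\mu^*}u_\mu$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, assume that $f(0)=f'(0)=0$ and that \eqref{P} has no positive classical radial steady state. Then $u_{\mu^*}$ blows up in finite time, while $u^*$ is classical for large $t$ and tends to $0$ uniformly. If moreover $n\le9$, $f\in C^2$ is convex and $\varphi$ is radially nonincreasing, then $u^*$ is classical except at finitely many times.
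\end{corollary}

By Pohozaev's identity, there is no positive steady state if $f(0)=0$ and $sf(s)\ge\frac{2n}{n-2}F(s)$ for all $s\ge0$.

\begin{remark}
We do not treat nonradial solutions or blow-up rates. We do not know whether convexity is needed in Theorem \ref{finite}.
\end{remark}

Global solutions are bounded for subcritical powers, by the work of Cazenave and Lions \cite{CL}; see \cite{QS} for a general account. For supercritical powers, Ni, Sacks and Tavantzis \cite{NST} found unbounded global weak solutions, and it remained to decide whether these are classical. Galaktionov and V\'azquez \cite{GV} showed, for radial solutions and $p<p_{JL}$, that they are not. Chou, Du and Zheng \cite{CDZ} later treated all supercritical pure powers in convex domains, without symmetry. Boundedness of global radial solutions was proved by Fila and Pol\'a\v cik \cite{FP} for $f=\lambda e^s$ and $3\le n\le 9$, and by Chen, Fila and Guo \cite{CFG} for $f$ asymptotic to a supercritical power below $p_{JL}$. The most general earlier result that we know is due to Fujishima and Kan \cite{FK}. They assume that the leading part $f_0$ of $f$ has a growth exponent, in the sense that $f_0'(s)\int_s^\infty d\sigma/f_0(\sigma)$ converges as $s\to\infty$, and they also exclude type II blow-up. Theorem \ref{finite} was proved for power and exponential nonlinearities by Fila, Matano and Pol\'a\v cik \cite{FMP}. These arguments rely on a scale invariant equation, or on an explicit singular solution, and neither is available under \eqref{H} alone.

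Theorem \ref{main} is an evolution counterpart of the problem of Brezis \cite{B}, who asked whether stable steady states are bounded for $n\le9$ whatever the nonlinearity. That problem was solved in the ball by Cabr\'e and Capella \cite{CC}, and in general domains by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Figalli and Zhang \cite{FZ} then used \eqref{H} to bound solutions of finite Morse index.

The proof has three parts. In Section \ref{sec:conc} we show that a global solution cannot concentrate at the origin while staying bounded on a small annulus. This plays the role of the $\ep$-regularity theorem of \cite{CDZ}, but uses no upper bound on $f$. In Section \ref{sec:stab} we show that an unbounded steady state which can be approached is stable near the origin. Intersection comparison is used here as in \cite{GV,FP,MM}, but with steady states shot from the boundary, so that nothing needs to be known about singular solutions. In Section \ref{sec:weight} we test stability with $u_r$ times a power of $r$, following \cite{CC}, and we extend this argument to solutions that are monotone in time.

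\section{Preliminaries}

We fix $K$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $f$ and $K$. Radial functions are identified with functions of $r=|x|$, and $f$ is extended to a $C^1$ function on $\R$.

Set $g(s)=s|f(s)|$. By \eqref{H}, $s^{-\theta}F(s)$ is nondecreasing for $s\ge s_0$. Therefore $F(s)\to\infty$, $f>0$ on $[s_0,\infty)$, and for all $s\ge0$ and $\ep>0$,
\begin{equation}\label{g}
sf\ge g-C,\qquad |F|\le \frac g\theta+C,\qquad |f|\le\ep g+C_\ep,\qquad g\ge cs^\theta-C .
\end{equation}
By comparison with $y'=|f(y)|$, there is $\tau\in(0,1)$ such that every $u\in\G_K$ satisfies $0\le u\le K+1$ for $t\le3\tau$. Parabolic regularity then shows that $\G_K$ is precompact in $C^{2,1}(\overline B\times[\tau/2,2\tau])$.

\subsection{Energy estimates}
The next two lemmata follow the method of \cite{CL}.

\begin{lemma}\label{energy}
Let $u\in\G_K$. Then $\int_\tau^\infty\|u_t\|_{L^2(B)}^2\,dt\le C$ and, for $t\ge\tau$,
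$$
\|u\|_{L^2(B)}\le C,\qquad \int_B\big(|\nabla u|^2+g(u)\big)\,dx\le C\big(1+\|u_t\|_{L^2(B)}\big).
$$
\end{lemma}

\begin{proof}
The energy $\mathcal E=\int_B(\frac12|\nabla u|^2-F(u))$ satisfies $\mathcal E'=-\int_Bu_t^2$ and $\mathcal E(\tau)\le C$. For $y=\int_Bu^2$, \eqref{g} gives
\begin{equation}\label{y}
\frac12y'=-2\mathcal E+\int_B\big(uf(u)-2F(u)\big)\ge-2\mathcal E+\Big(1-\frac2\theta\Big)\int_Bg(u)-C .
\end{equation}
In particular $y'\ge cy^{\theta/2}-C$. Since $u$ is global, $y\le C$ for $t\ge\tau$. If $\mathcal E$ ever fell below a large negative constant, \eqref{y} would force $y\to\infty$. So $\mathcal E\ge-C$, which bounds the integral of $\|u_t\|_{L^2}^2$. Finally $|y'|\le C\|u_t\|_{L^2}$, so \eqref{y} bounds $\int_B g(u)$. The gradient is estimated by $\int_B|\nabla u|^2=2\mathcal E+2\int_BF(u)$.
\end{proof}

\subsection{Estimates away from the origin}

\begin{lemma}\label{interp}
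Let $J$ be a compact interval, and let $w\in C^1(J\times[0,1])$ satisfy
$$
\|w(\cdot,0)\|_{L^2(J)}\le\delta,\qquad\int_0^1\|w_t\|_{L^2(J)}^2\,dt\le\delta^2,\qquad\int_0^1\|w_r\|_{L^2(J)}^4\,dt\le\delta^4 .
$$
Then $|w(\cdot,0)|\le C_J\delta$ in $J$.
\end{lemma}

\begin{proof}
Given $r\in J$, take nested intervals $J_j\ni r$ of length $2^{-j}|J|$, with $J_0=J$. Let $m_j(t)$ be the mean of $w(\cdot,t)$ over $J_j$. For fixed $j$, put $h=2^{-4j/3}$ and choose $t\in[0,h]$ with $\|w_r(\cdot,t)\|_{L^2}\le\delta h^{-1/4}$. Then
$$
|m_{j+1}(t)-m_j(t)|\le C_J2^{-j/2}h^{-1/4}\delta,\qquad |m_i(t)-m_i(0)|\le C_J2^{j/2}h^{1/2}\delta
$$
for $i=j,j+1$. Hence $|m_{j+1}(0)-m_j(0)|\le C_J2^{-j/6}\delta$. We sum over $j$ and use $|m_0(0)|\le C_J\delta$.
\end{proof}

By Lemma \ref{energy}, $\int_t^{t+1}\|\nabla u\|_{L^2}^4\le C$ for $t\ge\tau$. So Lemma \ref{interp} gives, for all $\rho\in(0,1)$ and $u\in\G_K$,
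\begin{equation}\label{away}
u\le C_\rho\quad\text{in }[\rho,1]\times[\tau,\infty).
\end{equation}
Consequently, sequences in $\G_K$, and their time translates, are precompact in $C^{2,1}_{\rm loc}$ away from the origin.

We call \emph{profile} a nonnegative solution $U\in C^2((0,1])$ of
\begin{equation}\label{ode}
U''+\frac{n-1}rU'+f(U)=0
\end{equation}
with $U(1)=0$. Since $f(0)\ge0$, a profile $U\not\equiv0$ is positive in $(0,1)$ and has $U'(1)<0$.

\subsection{Zero number}
For a continuous function $z$ on an interval, $Z(z)$ denotes its number of sign changes. This number is lower semicontinuous under pointwise convergence. We use the following theorem of Angenent \cite{A}, extended to balls by Chen and Pol\'a\v cik \cite{CP}.

\begin{lemma}\label{zero}
Let $\Omega$ be a ball or an annulus centred at $0$. Let $z$ be a radial classical solution of $z_t=\Delta z+q(r,t)z$ in $\overline\Omega\times[t_1,t_2]$, with $q$ bounded and $z(\cdot,t_1)\not\equiv0$. Assume that on each boundary sphere $z$ vanishes either for all $t$ or for no $t$. Then $Z(z(\cdot,t))$ is nonincreasing, and finite for $t>t_1$. It drops strictly across every time in $(t_1,t_2)$ at which $z(\cdot,t)$ has a multiple zero, that is, a point of $\overline\Omega$ where $z=z_r=0$.
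\end{lemma}

\section{Absence of concentration}\label{sec:conc}

This section is the only place where the full strength of \eqref{H} is used.

\begin{prop}\label{noconc}
For all $M>0$ and $\delta\in(0,1]$ there is $\rho_*\in(0,1/4]$ with the following property. Let $u\in\G_K$, $t_0\ge\tau+\delta$ and $\rho\le\rho_*$. If
$$u\le M\quad\text{in }[\rho/2,2\rho]\times[t_0-\delta,t_0+\delta],$$
then $u\le M+1$ in $B_{2\rho}\times[t_0-\delta/2,t_0+\delta/2]$.
\end{prop}

The bound is propagated inwards one dyadic annulus at a time.

\begin{lemma}\label{step}
For every $M>0$ there is $C_1=C_1(n,f,K,M)$ with the following property. Let $u\in\G_K$, $\rho\le1/4$, $\ell=C_1\rho^2|\log\rho|$, $t_0\ge\tau+\ell$ and $M'\le M$. If $u\le M'$ in $[\rho/2,2\rho]\times[t_0-\ell,t_0+\ell]$, then
$$u(r,t_0)\le M'+C_1\rho\quad\text{for }\rho/4\le r\le\rho .$$
\end{lemma}

\begin{proof}
Here $c$ and $C$ may depend on $M$, but not on $\rho$ or $C_1$. We take $C_1\ge3$.

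\medskip\noindent{\bf Step 1.} Reduction to zero boundary values.

Let $L=C_1|\log\rho|$ and $\tilde u(x,\sigma)=u(\rho x,t_0+\rho^2\sigma)$ for $|\sigma|\le L$. Then $\tilde u_\sigma=\Delta\tilde u+\rho^2f(\tilde u)$, and $0\le\tilde u\le M'$ for $1/2\le|x|\le2$. By interior Schauder estimates, $b(\sigma)=\tilde u(1,\sigma)$ satisfies $|b'|\le C$ on $[1-L,L]$.

Let $h$ solve the heat equation in $B\times(1-L,L]$, with boundary value $b$ and constant initial value $b(1-L)$. The maximum principle, applied to $h$ and to its difference quotients in time, gives $0\le h\le M'$ and $|h_\sigma|\le C$. Since $h$ is radial and $\Delta h=h_\sigma$, also $|\nabla h|\le C$. The function $w=\tilde u-h$ solves
$$
w_\sigma=\Delta w+\rho^2f(\tilde u)\quad\text{in }B,\qquad w=0\quad\text{on }\partial B .
$$
We introduce the functions of $\sigma$
$$
D=\int_B|\nabla w|^2,\quad A=\rho^2\int_Bg(\tilde u),\quad S=\int_Bw_\sigma^2,\quad E=\frac D2-\rho^2\int_BF(\tilde u).
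$$

\medskip\noindent{\bf Step 2.} A differential inequality for $E$.

Multiply the equation by $w$ and use \eqref{g} and $h\le M$. For every $\ep>0$,
\begin{equation}\label{i1}
\int_Bww_\sigma=-D+\rho^2\int_B(\tilde u-h)f(\tilde u)\ge-D+(1-\ep)A-C_\ep\rho^2 .
\end{equation}
Multiplying instead by $x\cdot\nabla w$, we get
\begin{align}
\int_Bw_\sigma\,x\cdot\nabla w&=\frac{n-2}2D+\frac12\int_{\partial B}w_r^2\notag\\
&\qquad+\rho^2\Big(|\partial B|F(b)-n\int_BF(\tilde u)-\int_Bf(\tilde u)\,x\cdot\nabla h\Big)\notag\\
&\ge\frac{n-2}2D-\Big(\frac n\theta+\ep\Big)A-C_\ep\rho^2 .\label{i2}
\end{align}
Since $\theta>\frac{2n}{n-2}$, we can fix $\kappa\in(\frac n\theta,\frac{n-2}2)$. Add $\kappa$ times \eqref{i1} to \eqref{i2}, with $\ep$ small. By Poincar\'e's inequality,
$$
c(D+A)\le\int_Bw_\sigma(x\cdot\nabla w+\kappa w)+C\rho^2\le C\sqrt{SD}+C\rho^2 .
$$
Together with \eqref{g}, this yields
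\begin{equation}\label{i3}
D+A+|E|\le C(S+\rho^2).
\end{equation}
Next, $E'=-S-\rho^2\int_Bf(\tilde u)h_\sigma\le-S+\ep A+C_\ep\rho^2$. Choosing $\ep$ small and using \eqref{i3}, we obtain
\begin{equation}\label{i4}
E'\le-\frac S2+C\rho^2\qquad\text{and}\qquad E'\le-c|E|+C\rho^2 .
\end{equation}

\medskip\noindent{\bf Step 3.} Conclusion.

By Lemma \ref{energy} and scaling, the integral of $D+A$ over any unit interval of $\sigma$ is at most $C\rho^{-n}$. So there are $\sigma_-\in(1-L,2-L)$ and $\sigma_+\in(L-1,L)$ with $|E(\sigma_\pm)|\le C\rho^{-n}$. We integrate $E'\le-cE+C\rho^2$ forwards from $\sigma_-$, and $E'\le cE+C\rho^2$ backwards from $\sigma_+$. This gives
$$
|E|\le C\rho^{-n}e^{-c(L-2)}+C\rho^2\le C\rho^2\quad\text{on }[0,1],
$$
provided $C_1$ is large. By \eqref{i4} and \eqref{i3}, $\int_0^1(S+D)\,d\sigma\le C\rho^2$. Hence $\|w\|_{L^2(B)}\le C\rho$ on $[0,1]$.

From \eqref{g} we have $A\ge\frac\theta2D-\theta E-C\rho^2$. Inserting this in \eqref{i1}, with $(1-\ep)\theta>2$, we find $D\le C\rho\sqrt S+C\rho^2$ on $[0,1]$. Thus $\int_0^1D^2\,d\sigma\le C\rho^4$. Lemma \ref{interp} on $J=[1/4,1]$ now gives $|w(\cdot,0)|\le C\rho$ in $J$. Since $h\le M'$, the lemma follows after enlarging $C_1$.
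\end{proof}

\begin{proof}[Proof of Proposition \ref{noconc}]
Let $C_1$ be the constant of Lemma \ref{step} for $M+1$, and set
$$
\rho_j=2^{-j}\rho,\qquad M_j=M+C_1\sum_{i<j}\rho_i,\qquad\delta_j=\delta-C_1\sum_{i<j}\rho_i^2|\log\rho_i| .
$$
If $\rho_*$ is small, then $M_j\le M+1$ and $\delta_j\ge\delta/2$ for all $j$. By induction, Lemma \ref{step} gives $u\le M_j$ in $[\rho_j/2,2\rho_j]\times[t_0-\delta_j,t_0+\delta_j]$ for every $j\ge0$.
\end{proof}

\section{Stability of limiting profiles}\label{sec:stab}

We first describe how a solution of \eqref{ode} continues towards the origin once it is large.

\begin{lemma}\label{shoot}
Let $m\ge s_0$ and $\Lambda>0$. Let $V$ solve \eqref{ode} near $r_1>0$, with
\begin{equation}\label{large}
V(r_1)>m,\qquad F(V(r_1))>\frac{\Lambda^2}2+\max_{[0,m]}F .
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[(i)] $V$ is defined, nonincreasing and larger than $m$ on $(0,r_1]$. Either $V(r)\to\infty$ as $r\to0$, or $V$ extends to a classical solution in $B_{r_1}$.
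\item[(ii)] There are $0<r_3<r_2<r_1$ such that $V>m$ on $(r_2,r_1]$, $V'>\Lambda$ on $[r_3,r_2]$, and $V(r_3)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $H=\frac12V'^2+F(V)$ satisfies $H'=-\frac{n-1}rV'^2$. Since $F$ is bounded below on $[0,\infty)$, Gronwall's lemma shows that $V$ continues to the left as long as $V\ge0$ and $r>0$. Moreover $H\ge F(V(r_1))$ there, so $|V'|>\Lambda$ wherever $0\le V\le m$.

We also note that if $V$ is bounded on $(0,r_1]$, then $(r^{n-1}V')'=O(r^{n-1})$. The limit of $r^{n-1}V'$ at $0$ must vanish, so $V'=O(r)$ and $V$ is a classical solution in $B_{r_1}$.

Suppose that $V$ takes the value $m$ in $(0,r_1)$, and let $r_2$ be the largest such point. Then $V'>\Lambda$ to the left of $r_2$ as long as $V\ge0$. This is incompatible with $V'=O(r)$, so $V$ vanishes at some $r_3>0$, and (ii) holds.

Otherwise $V>m$ on $(0,r_1]$, and $r^{n-1}V'$ is decreasing there. If $V'$ were positive somewhere, $V$ would tend to $-\infty$ at $0$. So $V$ is nonincreasing, and (i) holds.
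\end{proof}

An unbounded profile satisfies \eqref{large} at some point and cannot be of type (ii). It is therefore nonincreasing near $0$ and tends to infinity.

\begin{prop}\label{stable}
Let $u_k\in\G_K$ and $t_k\ge2\tau$. Assume that $u_k(\cdot,t_k)$ converges in $(0,1]$ to an unbounded profile $U$. Then there is $r_0\in(0,1)$ such that
\begin{equation}\label{stab}
\int_Bf'(U)\xi^2\,dx\le\int_B|\nabla\xi|^2\,dx
\end{equation}
for all radial Lipschitz functions $\xi$ with compact support in $B_{r_0}\setminus\{0\}$.
\end{prop}

\begin{proof}
For large $k$ we have $u_k\not\equiv0$, so $u_k>0$ in $B\times(0,\infty)$. Along a subsequence, $u_k\to\bar u$ in $C^{2,1}(\overline B\times[\tau/2,2\tau])$. Let $m=\max(s_0,K+1)$, and let $\Lambda$ bound all the $|\nabla u_k|$ on this cylinder. Choose $r_1$ such that $U$ satisfies \eqref{large}.

\medskip\noindent{\bf Step 1.} Intersections at an early time.

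On $[r_1,1]\times[\tau/2,2\tau]$, the difference $\bar u-U$ solves a linear equation. It is negative at $r_1$ and zero at $1$. By Lemma \ref{zero}, there is $t_0\in(\tau,2\tau)$ such that $\bar u(\cdot,t_0)-U$ has only simple zeros in $[r_1,1]$. Let $N$ be their number.

Let $V_\beta$ solve \eqref{ode} with $V_\beta(1)=0$ and $V_\beta'(1)=-\beta$. Then $U=V_{\beta_*}$ for some $\beta_*>0$. For $\beta$ close to $\beta_*$, $V_\beta$ is positive on $[r_1,1)$ and satisfies \eqref{large}. Put $I_\beta=(0,1)$ in case (i) of Lemma \ref{shoot}, and $I_\beta=(r_3,1)$ in case (ii).

Take $k$ large and $\beta$ close to $\beta_*$. By $C^1$ closeness, $u_k(\cdot,t_0)-V_\beta$ has at most $N$ zeros in $[r_1,1]$. It has no zero where $V_\beta>m$. In case (ii) it is strictly decreasing on $[r_3,r_2]$. Hence
\begin{equation}\label{Z0}
Z\big(u_k(\cdot,t_0)-V_\beta\big)\le N+1\quad\text{on }I_\beta .
\end{equation}

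\medskip\noindent{\bf Step 2.} Intersections at time $t_k$.

We apply Lemma \ref{zero} to $u_k-V_\beta$ for $t_0\le t\le t_k$. In case (ii) we work on the annulus $r_3<r<1$, where $u_k-V_\beta=u_k>0$ on the inner sphere. If $V_\beta$ is a classical solution in $B$, we work on $B$. If $V_\beta\to\infty$ at $0$, we remove a small ball in which $V_\beta>u_k$ for all $t\le t_k$; such a ball exists because $u_k$ is global.

In each case \eqref{Z0} persists up to time $t_k$. Letting $k\to\infty$, we get $Z(U-V_\beta)\le N+1$ on $I_\beta$.

\medskip\noindent{\bf Step 3.} Conclusion.

As $\beta\to\beta_*$, the intervals $I_\beta$ eventually contain any compact subset of $(0,1)$. The quotients $(V_\beta-U)/(\beta-\beta_*)$ converge to the solution $\psi$ of
$$
\psi''+\frac{n-1}r\psi'+f'(U)\psi=0,\qquad\psi(1)=0,\quad\psi'(1)=-1 .
$$
Thus $Z(\psi)\le N+1$. The zeros of $\psi$ are simple, so $\psi\ne0$ in some interval $(0,r_0)$. Then \eqref{stab} follows from the identity
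$$\int_B\big(|\nabla\xi|^2-f'(U)\xi^2\big)=\int_B\psi^2|\nabla(\xi/\psi)|^2 .\qedhere$$
\end{proof}

\section{Weighted integrability}\label{sec:weight}

Let $u$ be a radial solution in a punctured ball $B_{r_0}\setminus\{0\}$, and set $v=u_r$. Then $v_t=\Delta v+f'(u)v-\frac{n-1}{r^2}v$. For a radial Lipschitz $\eta$ with compact support in $(0,r_0)$, we multiply by $v\eta^2$ and obtain
\begin{equation}\label{id}
\frac12\frac d{dt}\int v^2\eta^2+\int\Big(|\nabla(v\eta)|^2-f'(u)v^2\eta^2\Big)=\int v^2\Big(\eta'^2-\frac{n-1}{r^2}\eta^2\Big).
\end{equation}
All integrals are taken with respect to $dx$. We use the test functions of \cite{CC,V},
\begin{equation}\label{eta}
\eta=\chi(r)\min\{r^{-\alpha},\,\rho^{-\alpha-1}r\},\qquad 0<\rho<r_0/4 .
\end{equation}
Here $\chi$ is a fixed cutoff with $0\le\chi\le1$, equal to $1$ on $[0,r_0/4]$ and to $0$ beyond $r_0/2$.

These functions do not vanish near $0$, but they satisfy $\eta\le C_\rho r$. Multiplying $\eta$ by a cutoff at scale $\ep$ therefore changes the right-hand side of \eqref{id} by at most $C_\rho\int_{B_{2\ep}}v^2$. So the inequalities derived below remain valid for \eqref{eta}, because $v$ is square integrable.

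\begin{prop}\label{cc}
Assume (a), (b) or (c) of Theorem \ref{main}. A profile $U$ which satisfies \eqref{stab} and has $\nabla U\in L^2(B)$ is bounded.
\end{prop}

\begin{proof}
The first part is the argument of \cite{CC,V}. By \eqref{stab} with $\xi=U'\eta$, the right-hand side of \eqref{id} is nonnegative. For $\alpha=\sqrt{n-1}$, its integrand vanishes on $(\rho,r_0/4)$. We deduce that
$$(n-2)\rho^{-2\alpha-2}\int_{B_\rho}U'^2\le C,$$
where constants now depend on $U$. By the Cauchy--Schwarz inequality,
$$
\int_{\rho/2}^\rho|U'|\,dr\le C\rho^{-\gamma},\qquad\gamma=\frac n2-2-\sqrt{n-1}.
$$
In case (a) we have $\gamma<0$, and $U$ is bounded.

In the other cases, suppose that $U$ is unbounded. Then $U\to\infty$ and $f(U)>0$ near $0$. So $r^{n-1}U'$ has a limit at $0$, which vanishes because $\nabla U\in L^2$. Hence
\begin{equation}\label{flux}
-U'(r)=r^{1-n}\int_0^rs^{n-1}f(U(s))\,ds .
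\end{equation}
In case (b), $\gamma=0$ and $U\le C|\log r|$ near $0$. Then $f(U)\le C/r$, and \eqref{flux} shows that $U'$ is bounded, a contradiction.

In case (c), $U\le Cr^{-\gamma}$ and $p_{JL}=1+2/\gamma$. Given $\ep>0$, we therefore have $f(U)\le\ep r^{-2}U$ for small $r$. Let $\omega(r)=\sup_{s\le r}s^\gamma U(s)$. From \eqref{flux}, for $s\le r$ and $r$ small,
$$U(s)\le U(r)+C\ep\,\omega(r)s^{-\gamma}.$$
With $\lambda^\gamma=1/4$ and $C\ep\le1/4$, this gives $\omega(\lambda r)\le\omega(r)/2$. Thus $U\le Cr^{-\gamma/2}$, and so $f(U)\le CU/r$. By \eqref{flux}, a bound $U\le Cr^{-\beta}$ with $\beta\le\gamma/2$ now implies $|U'|\le Cr^{-\beta}$. After finitely many such steps $U$ is bounded, again a contradiction.
\end{proof}

For a solution that is monotone in time, $|u_t|$ is a positive solution of the linearized equation. This provides a substitute for stability, by a logarithmic argument of Cabr\'e and Martel \cite{CM}.

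\begin{prop}\label{mono}
Let $3\le n\le9$, and let $f\in C^2$ be convex. Let $\delta\in(0,1)$, let $I$ be an open interval, and let $u\ge0$ be a classical radial solution of $u_t-\Delta u=f(u)$ in $(B_\delta\setminus\{0\})\times I$. Assume that $u\le Cr^{-n/2}$, that $\nabla u\in L^2(B_\delta\times I)$, and that $u_t$ does not vanish. Then $u$ is bounded in $B_{\delta/2}\times I'$ for some open interval $I'\subset I$.
\end{prop}

\begin{proof}
In this proof the constants depend on $u$. The function $\phi=|u_t|>0$ solves $\phi_t=\Delta\phi+f'(u)\phi$.

\medskip\noindent{\bf Step 1.} A lower bound for $\phi$.

Since $f'(u)\ge f'(0)$, the function $\hat\phi=e^{|f'(0)|t}\phi$ is a supersolution of the heat equation away from the origin. We replace $I$ by a compact subinterval, so that $\hat\phi\ge c_0>0$ on $\partial B_{\delta/2}\times I$. Let $h$ solve the heat equation in $B_{\delta/2}\times I$, with boundary value $c_0$ and initial value $0$. The maximum principle gives $\hat\phi+\ep r^{2-n}\ge h$ for all $\ep>0$. Letting $\ep\to0$ and shrinking $I$ again, we get $\phi\ge c>0$ in $(0,\delta/2]\times I$.

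\medskip\noindent{\bf Step 2.} Approximate stability.

Let $\xi$ be Lipschitz with compact support in $B_{\delta/2}\setminus\{0\}$. Multiplying the equation for $\phi$ by $\xi^2/\phi$, we find
\begin{equation}\label{picone}
\int f'(u)\xi^2\le\int|\nabla\xi|^2+\frac d{dt}\int\xi^2\log\phi .
\end{equation}
Divide $I$ into three equal parts, and call $I_2$ the middle one. Let $J=[s_1,s_1+2d]$ be the last part if $u_t>0$, and the first part if $u_t<0$. By convexity, $f'(u(\cdot,t))\le f'(u(\cdot,s))$ for $t\in I_2$ and $s\in J$. Averaging \eqref{picone} over $[s_1,s]$, with $s\in[s_1+d,s_1+2d]$, we obtain
$$
\int f'(u(\cdot,t))\xi^2\le\int|\nabla\xi|^2+\frac1d\int\xi^2\log\frac{\phi(\cdot,s)}c .
$$
We now average in $s$. Since $\int_J\phi(r,s)\,ds\le Cr^{-n/2}$, Jensen's inequality yields
\begin{equation}\label{almost}
\int f'(u(\cdot,t))\xi^2\le\int|\nabla\xi|^2+C\int|\log r|\,\xi^2,\qquad t\in I_2 .
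\end{equation}

\medskip\noindent{\bf Step 3.} The weighted estimate.

Because $3\le n\le9$, we can choose $\alpha\ge1$ with $\frac n2-2<\alpha<\sqrt{n-1}$. Let $2\ep=n-1-\alpha^2$. Choose $r_0<\delta/2$ so small that the coefficient $C|\log r|$ in \eqref{almost} is at most $\ep r^{-2}$ on $(0,r_0)$. Take $\eta$ as in \eqref{eta}, and note that $|\eta'|\le\alpha\eta/r$ on $(0,r_0/4)$. Set
$$Y=\int v^2\eta^2,\qquad X=\int v^2\eta^2r^{-2}.$$
By \eqref{id} and \eqref{almost}, $Y'\le-2\ep X+C$ on $I_2$, with $C$ independent of $\rho$. (As explained after \eqref{eta}, this is first applied with a cutoff at the origin, which is removed after integrating in time.)

For every $l>0$ we have $Y\le l^2X+l^{-2\alpha}\int v^2$. Let $\sigma=t-\min I_2$, and choose $l^2=\ep\sigma/(\alpha+1)$. Then
$$
\big(\sigma^{\alpha+1}Y\big)'\le-\ep\sigma^{\alpha+1}X+C\Big(1+\int_{B_{r_0}} v^2\Big).
$$
We integrate over $I_2$ and let $\rho\to0$, to conclude that
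$$
\int_{I_2}\sigma^{\alpha+1}\int_{B_{r_0/4}}u_r^2\,r^{-2\alpha-2}\,dx\,dt<\infty .
$$
Since $2\alpha+4>n$, the Cauchy--Schwarz inequality gives $\int_0^{r_0/4}|u_r|\,dr<\infty$ for almost every $t\in I_2$. So $u(\cdot,t)$ is bounded in $B_{\delta/2}$ at two different times. By monotonicity in $t$, it is bounded between them.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf Step 1.} We claim that there are $\ep_0>0$ and $C$ such that, for $u\in\G_K$ and $t\ge4$,
\begin{equation}\label{claim}
\int_{t-2}^{t+2}\|u_t\|_{L^2(B)}^2\le\ep_0\quad\Longrightarrow\quad\|u(\cdot,t)\|_{L^\infty(B)}\le C .
\end{equation}
If not, there are $u_k\in\G_K$ and $t_k\ge4$ for which the integral tends to $0$ while $\|u_k(\cdot,t_k)\|_{L^\infty}\to\infty$. By \eqref{away}, a subsequence of $u_k(\cdot,t_k+\cdot)$ converges in $C^{2,1}_{\rm loc}((0,1]\times(-2,2))$. The limit is independent of time, so it is a profile $U$. Lemma \ref{energy} and Fatou's lemma give $\nabla U\in L^2(B)$.

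If $U$ were unbounded, Propositions \ref{stable} and \ref{cc} would contradict each other. So $M=\sup U+1$ is finite. Let $\rho=\rho_*$ be given by Proposition \ref{noconc} for this $M$ and $\delta=1$. For large $k$ we have $u_k\le M$ in $[\rho/2,1]\times[t_k-1,t_k+1]$. Hence $u_k(\cdot,t_k)\le M+1$ in all of $B$. This contradiction proves \eqref{claim}.

\medskip\noindent{\bf Step 2.} Conclusion.

By Lemma \ref{energy}, there are at most $C/\ep_0$ integers $j\ge4$ with $\int_{j-2}^{j+3}\|u_t\|_{L^2}^2>\ep_0$. For every other $j\ge4$, \eqref{claim} applies on $[j,j+1]$. This gives the covering. A global solution is bounded on each of the finitely many exceptional intervals, so it is bounded. \qed

\begin{remark}
Conditions (a)--(c) entered only through Proposition \ref{cc}. In any dimension, and under \eqref{H} alone, the proof shows that an unbounded global radial solution accumulates, as $t\to\infty$, at an unbounded profile which has finite Dirichlet energy and satisfies \eqref{stab}.
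\end{remark}

\section{Proofs of Theorem \ref{finite} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{finite}]
By \eqref{away}, $u_k\to u$ in $C^{2,1}_{\rm loc}$ away from the origin. All times below $3\tau$ are regular. Near any regular time the $u_k$ are uniformly bounded for large $k$, by Proposition \ref{noconc}, and so $u$ is a classical solution there. By Lemma \ref{energy}, $\nabla u$ is square integrable on bounded time intervals in $[\tau,\infty)$. The same lemma and radial monotonicity give $u\le Cr^{-n/2}$.

\medskip\noindent{\bf Step 1.} The zero number of $\partial_tu_k$.

If $u_t(\cdot,\tau)\equiv0$, then $u(\cdot,\tau)$ is a classical steady state. By continuous dependence, $u$ equals it for all $t\ge\tau$, and we are done.

Otherwise, by Lemma \ref{zero}, there is $t_0\in(\tau,2\tau)$ at which $u_t$ has no multiple zero in $\overline B$. The functions $\partial_tu_k$ solve linear equations with uniformly bounded potentials for $t\le3\tau$. Hence they converge in $C^1(\overline B)$ at time $t_0$. By Lemma \ref{zero}, there is $N$ such that, for large $k$,
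$$Z(\partial_tu_k(\cdot,t))\le N\quad\text{for all }t\ge t_0 .$$
The same bound follows for $u_t$ on $(0,1)$. Each zero of $\partial_tu_k(0,\cdot)$ is a multiple zero, so this function vanishes at most $N$ times after $t_0$.

\medskip\noindent{\bf Step 2.} Every open interval $I\subset(2\tau,\infty)$ contains a regular time.

By Step 1, the relatively closed sets
$$\{t\in I:\ \pm u_t(\cdot,t)\ge0\text{ on }(0,1/j]\},\qquad j\ge2,$$
cover $I$. By Baire's theorem, after shrinking $I$, we may assume that $u_t\ge0$, or $u_t\le0$, in $(0,\delta)\times I$ for some $\delta\in(0,1)$. If $u_t$ does not vanish there, Proposition \ref{mono} provides regular times.

If it vanishes at some point, the strong maximum principle gives $u_t\equiv0$ in $(0,\delta)\times I'$ for an open interval $I'\subset I$. We claim that $u_t\equiv0$ in $(0,1]\times I'$. Suppose that $u_t(r',t')\ne0$ with $t'\in I'$. For times near $t'$, Lemma \ref{zero} applies to $u_t$ on the annulus $\delta/2<r<r'$. But $u_t$ has multiple zeros at all these times, which is impossible.

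Thus $u$ coincides on $I'$ with a profile $U$, and $\nabla U\in L^2(B)$. Proposition \ref{stable}, with $t_k$ constant, and Proposition \ref{cc} show that $U$ is bounded. So the times in $I'$ are regular.

\medskip\noindent{\bf Step 3.} Conclusion.

As in \cite{FMP}, we use the monotonicity of $m_k(t)=u_k(0,t)=\|u_k(\cdot,t)\|_{L^\infty}$. Along a subsequence, the at most $N$ critical points of $m_k$ in $(t_0,\infty)$ converge in $[t_0,\infty]$. Let $P$ be the finite set of their limits.

Suppose that $t\notin P$ is singular. Choose $\delta>0$ such that $[t-2\delta,t+2\delta]$ lies in $(2\tau,\infty)$ and misses $P$. For large $k$, $m_k$ is monotone on this interval. Along a subsequence it is, say, nondecreasing; the other case is symmetric. Since $t$ is singular, $m_k(t+\delta)\to\infty$. Hence $m_k\to\infty$ uniformly on $[t+\delta,t+2\delta]$, and no time in the interior of this interval is regular. This contradicts Step 2. So all singular times belong to $P$.
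\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $f(0)=f'(0)=0$, the zero solution is asymptotically stable in $L^\infty$. By comparison and continuous dependence, the values of $\mu\ge0$ for which $u_\mu$ is global and tends to $0$ form an interval $[0,\mu^*)$ with $\mu^*>0$. Also $\mu^*<\infty$, because $f(s)\ge cs^{\theta-1}-C$ and large data blow up.

The $\omega$-limit set of a bounded radial solution consists of nonnegative radial steady states. So every bounded radial solution tends to $0$. If $u_{\mu^*}$ were global, it would be bounded by Theorem \ref{main} and would tend to $0$, which is impossible. Hence it blows up in finite time.

The sets $\{t:\|u_\mu(\cdot,t)\|_{L^\infty}>C\}$ of Theorem \ref{main} increase with $\mu<\mu^*$. Their union therefore contains at most $C$ points at mutual distances larger than one, and so it is bounded. For large $t$ we thus have $u_\mu\le C$ for all $\mu<\mu^*$. It follows that $u^*$ is a bounded classical solution for large $t$, and that it tends to $0$. The last assertion is Theorem \ref{finite}.
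\end{proof}

\end{document}
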